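\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ocal}{\mathcal{O}}
\DeclareMathOperator{\diag}{diag}

\title[Prescribed finite sets of plasmon resonances]{Convex particles and periodic composites with a prescribed finite set of dipolar plasmon resonances}
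\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A small particle in a uniform field resonates at the poles of its polarization tensor, regarded as a function of the contrast. An ellipse has at most two poles. We ask whether other simply connected planar particles can have finitely many, and which positions and strengths can occur. We prove that every finite set of nonzero positions, with arbitrary relative strengths, is realized exactly by a strictly convex real-analytic particle once the positions are multiplied by any sufficiently small factor. In particular, a convex particle with two poles need not be an ellipse, so the condition on the residues in a theorem of Griesmaier and Hanke cannot be dropped. Under a non-resonance condition, finite clusters and dilute square arrays realize such data without rescaling. As a consequence, at small volume fraction the Bergman--Milton bound is attained, at all complex permittivities at once, by a periodic composite with two convex inclusions per cell.
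\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical setup and main results}

We begin with the equations and the statements, and postpone the literature to Section \ref{sec:back}. We identify $x=(x_1,x_2)\in\RR^2$ with $z=x_1+\ii x_2$.

Let $D\subset\RR^2$ be a bounded smooth open set of permittivity $\sigma$ in a background of permittivity $1$. The quasi-static potential generated by a uniform field $a\in\RR^2$ solves
\begin{equation}\label{eq:pde}
\begin{cases}
\nabla\cdot\big((1+(\sigma-1)\chi_D)\nabla u\big)=0&\text{in }\RR^2,\\[1mm]
u(x)=a\cdot x-\dfrac{x\cdot Ma}{2\pi|x|^2}+\Ocal(|x|^{-2})&\text{as }|x|\to\infty.
\end{cases}
\end{equation}
The second line defines the polarization tensor $M$. We write $M=M(\lambda)$, where
\[
\lambda=\frac{1}{2\tau},\qquad \tau=\frac{\sigma-1}{\sigma+1}.
\]
If $\mathcal K_D^*$ is the Neumann--Poincar\'e operator and $\nu$ is the outer normal, then
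$M_{kl}(\lambda)=\int_{\p D}x_k(\lambda I-\mathcal K_D^*)^{-1}[\nu_l]\,ds$; see \cite{AK}. The eigenfunctions of $\mathcal K_D^*$ are the plasmon modes of $D$. Those with nonzero dipole moment produce the poles of $M$, which we call dipolar resonances. The other modes are not excited by a uniform field.

For simply connected $D$, the function $M_{11}/|D|$ is the Stieltjes transform of a probability measure on $(-1/2,1/2)$, and $M_{22}(\lambda)=-M_{11}(-\lambda)$; see \cite{GH}. Hence a diagonal polarization tensor with finitely many singular points must have the following form.

\begin{defn}\label{def:line}
Let $\lambda_1,\dots,\lambda_N\in(-1/2,1/2)$ be distinct, and let $m_1,\dots,m_N>0$ have sum $1$. We say that $D$ has the \emph{line spectrum} $(\lambda_j,m_j)_{j=1}^N$ if
\begin{equation}\label{eq:line}
M(\lambda)=|D|\sum_{j=1}^Nm_j\diag\Big(\frac1{\lambda-\lambda_j},\frac1{\lambda+\lambda_j}\Big).
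\end{equation}
\end{defn}

Ellipses aligned with the axes give $N=1$. Our first result says that the number of lines, their relative positions and their strengths can all be prescribed.

\begin{thm}\label{thm:convex}
Let $t_1,\dots,t_N$ be distinct nonzero real numbers, and let $m_1,\dots,m_N>0$ have sum $1$. For every sufficiently small $\epsilon>0$ there is a bounded convex domain, with real-analytic boundary of positive curvature, which has the line spectrum $(\epsilon t_j,m_j)_{j=1}^N$.
\end{thm}

\begin{rem}\label{rem:two}
Formula \eqref{eq:line} holds with no remainder, and for $N\ge2$ the domain is not an ellipse. The choice $(t_1,t_2)=(1,-1)$ gives
\[
M(\lambda)=|D|\left(\frac{\diag(m_1,m_2)}{\lambda-\epsilon}+\frac{\diag(m_2,m_1)}{\lambda+\epsilon}\right).
\]
This tensor has the same two poles as that of an ellipse. For $m_1=m_2$ it is a multiple of the identity.
\end{rem}

\begin{rem}
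For convex domains some restriction on $\epsilon$ is necessary. Suppose that $D$ is convex and has the tensor of Remark \ref{rem:two} with $m_1=m_2$. Translate and dilate $D$ so that its exterior conformal map is $w+b_1/w+\cdots$. At $\lambda=1/2$ the exterior potentials are $\Re(w-1/w)$ and $\Im(w+1/w)$. Isotropy then forces $b_1=0$ and $M(1/2)=2\pi I$, whence $|D|=\pi(1-4\epsilon^2)$. If such domains existed with $\epsilon\to1/2$, a subsequence would converge to a segment. This is impossible, since a segment has $|b_1|=1$.
\end{rem}

With several inclusions no rescaling is needed, and the inclusions may be repeated periodically. The effective permittivity $\sigma^*$ of a periodic medium is the matrix which maps the mean field to the mean flux, for solutions with periodic gradient.

\begin{thm}\label{thm:array}
Let $(\lambda_j,m_j)_{j=1}^N$ be as in Definition \ref{def:line}, and assume that
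\begin{equation}\label{eq:nonres}
\lambda_j\ne0\ \text{ for all }j,\qquad 2\lambda_j\ne(2\lambda_k)^n\ \text{ for all }j\ne k,\ n\ge1.
\end{equation}
\begin{enumerate}
\item[(1)] Some union of $N$ real-analytic strictly convex domains with disjoint closures has the line spectrum $(\lambda_j,m_j)_{j=1}^N$.
\item[(2)] Put $F(\lambda)=\frac12\sum_jm_j/(\lambda-\lambda_j)$. For every sufficiently small $f>0$ there is a square array, with $N$ such inclusions per cell and volume fraction $f$, for which
\begin{equation}\label{eq:eff}
\sigma^*=\diag\left(\frac{1+fF(\lambda)}{1-fF(\lambda)},\ \frac{1-fF(-\lambda)}{1+fF(-\lambda)}\right)
\quad\text{for all }\sigma\in\CC\setminus(-\infty,0].
\end{equation}
The threshold for $f$ is locally uniform in $(\lambda_j,m_j)_{j=1}^N$.
\end{enumerate}
\end{thm}

Take $N=2$, $m_1=m_2$ and $2\lambda_{1,2}=\pm\sqrt{(1-f)\theta}$. Then \eqref{eq:nonres} holds, and we obtain the following.

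\begin{cor}\label{cor:BM}
Let $0<\theta<1$. For every sufficiently small $f>0$ there is a square array, with two real-analytic strictly convex inclusions per cell and volume fraction $f$, such that
\begin{equation}\label{eq:BM}
\sigma^*=\frac{1+f\tau-(1-f)\theta\tau^2}{1-f\tau-(1-f)\theta\tau^2}\,I
\quad\text{for all }\sigma\in\CC\setminus(-\infty,0].
\end{equation}
\end{cor}

\begin{rem}
For non-real $\sigma$, the Bergman--Milton bounds \cite{Ber,Mil81} confine the effective permittivity of an isotropic planar composite of volume fraction $f$ to a lens. One side of the lens is the arc traced by \eqref{eq:BM} for $0\le\theta\le1$, and the other is obtained by exchanging the phases. Thus the arrays in Corollary \ref{cor:BM} are extremal among all isotropic microstructures.
\end{rem}

\subsection{Background and discussion}\label{sec:back}

The absorption spectrum of a small metallic particle is governed by the poles and residues of its polarization tensor; see e.g. \cite{AM}. For a Drude metal one has $\lambda=1/2-\omega^2/\omega_p^2$, so prescribing a line spectrum means prescribing the frequencies and oscillator strengths of the absorption peaks. Shapes with given partial spectral data were computed by numerical optimization in \cite{ACLZ}. Leading-order resonances of perturbed disks were obtained in \cite{APRYZ}, and the inverse problem for the Neumann--Poincar\'e eigenvalues is studied in \cite{AC}. An exact identity such as \eqref{eq:line} requires in addition that infinitely many dipole moments vanish.

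The known exact results are rigidity theorems. The positive answer to Eshelby's conjecture \cite{KM,Liu} shows that a simply connected particle with $N=1$ is an ellipse. The work closest to ours is that of Griesmaier and Hanke \cite{GH}. They proved that a simply connected domain is an ellipse if and only if $M$ is rational with at most two poles and its residues satisfy an algebraic constraint. For two distinct poles the constraint says that the residues have rank one. An annulus violates it, but is not simply connected. We are not aware of an earlier simply connected example, other than an ellipse, with a rational polarization tensor. Theorem \ref{thm:convex} shows that the constraint cannot be removed even for convex analytic domains, and that there is no rigidity for any $N\ge2$.

For composites, Milton showed that hierarchical laminates approximate every planar two-phase conductivity function \cite[Section 18.5]{MilBook}, and that assemblages of doubly coated disks attain the Bergman--Milton bounds \cite{Mil81}. These structures use infinitely many, or infinitely separated, length scales. The Hashin--Shtrikman bounds, which are the corners of the lens, are attained on a single scale by the structures of Vigdergauz \cite{Vig,GK}; see also \cite{LJL}. Corollary \ref{cor:BM} is a counterpart of this fact for the interior points of the arc, at small volume fraction.

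We do not decide whether every line spectrum is realized without rescaling by a simply connected domain, nor whether Corollary \ref{cor:BM} holds at all volume fractions.

Our proofs use the description of plasmon modes by the Grunsky operator, which is due to Schiffer \cite{Sch}; see \cite{JL} for its application to transmission problems. Near the disk this operator is, to first order, a Hankel operator on the Bergman space. We solve the inverse spectral problem for the latter by constructing a model of the backward shift, as is done for the Hardy space in \cite{MPT,GG}. The model is now a $2$-hypercontraction in the sense of Agler \cite{Ag}, and we obtain it from Brouwer's theorem. The passage to the exact problem requires the inversion of a Toeplitz operator. Its symbol turns out to be a Bergman inner function, so Hedenmalm's inequality \cite{Hed} keeps it away from zero. The lattice is treated with the Weierstrass zeta function, in the manner of Rayleigh \cite{Ray}.

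Section \ref{sec:aux} reduces the transmission problem to the Grunsky operator. Theorem \ref{thm:convex} is proved in Section \ref{sec:convex}, and Theorem \ref{thm:array} in Section \ref{sec:array}.

\section{Auxiliary results}\label{sec:aux}

Both constructions rest on the lemmas of this section. Since $M$ and $\sigma^*$ are analytic in $\sigma\in\CC\setminus(-\infty,0]$, it suffices to prove \eqref{eq:line} and \eqref{eq:eff} for real $\sigma$ near $1$. From now on $\tau$ is real and small.

\subsection{The Grunsky operator}

Fix $R>1$. Let $\Wcal$ be the Banach algebra of Laurent series
\[
g(w)=\sum_{n\in\ZZ}[g]_nw^{-n},\qquad \|g\|=\sum_{n\in\ZZ}|[g]_n|R^n<\infty.
\]
This is the Wiener algebra of the circle $|w|=1/R$. Let $\Pi$ be the projection which keeps the terms with $n\ge1$, and let $\Acal$ be the space of elements of $\Pi\Wcal$ with real coefficients. We put
\[
e(w)=1/w,\qquad \langle g,h\rangle=\sum_{n\ge1}n[g]_n[h]_n\quad(g,h\in\Acal).
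\]
For $b\in\Acal$ let $|b|_*=\sum_n|[b]_n|\sum_{j=1}^nR^{n+1-2j}$. By the inequality of arithmetic and geometric means,
\[
\sum_nn|[b]_n|\le|b|_*\le C\|b\|.
\]
The set $\Ucal=\{b\in\Acal:|b|_*<1\}$ is open, and it contains $\kappa e$ for $-1<\kappa<1$. For $b\in\Acal$ put $\psi_b(w)=w+b(w)$ and
\begin{equation}\label{eq:q}
q_b(s,w)=\frac{\psi_b(s)-\psi_b(w)}{s-w}=1-\sum_{n\ge1}[b]_n\sum_{j=1}^ns^{-j}w^{-(n+1-j)}.
\end{equation}

Let $b\in\Ucal$. Then $q_b\neq0$ for $|s|,|w|\ge1$. Hence $\psi_b$ maps $|w|>1$ conformally onto the exterior of a domain $D_b$ with real-analytic boundary, symmetric about the real axis. The domain $D_{\kappa e}$ is an ellipse. The norm of $\Acal$ controls the $C^2$ norm on $|w|=1$, so $\p D_b$ has positive curvature when $b$ is close to $\kappa e$.

For $|s|\ge R$, formula \eqref{eq:q} gives $\|1-q_b(s,\cdot)\|\le|b|_*<1$ and $\|\p_sq_b(s,\cdot)\|\le C\|b\|$. We may therefore define the Grunsky operator
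\begin{equation}\label{eq:G}
G_bg=\frac1{2\pi\ii}\oint_{|s|=R}g(1/s)\,\frac{\p_sq_b(s,\cdot)}{q_b(s,\cdot)}\,ds,\qquad g\in\Acal.
\end{equation}
The Neumann series for $1/q_b$ shows that $b\mapsto G_b$ is a real-analytic map from $\Ucal$ to the space $\mathcal L(\Acal)$ of bounded operators.

\begin{lem}\label{lem:G}
Let $b\in\Ucal$ and $g\in\Acal$.
\begin{enumerate}
\item[(1)] There is a function $\mathcal Fg$, holomorphic near $\overline{D_b}$, such that $(\mathcal Fg)(\psi_b(w))=g(1/w)+(G_bg)(w)$ for $|w|=1$.
\item[(2)] $G_be=b$ and $|D_b|=\pi[(I-G_b^2)e]_1$.
\item[(3)] $G_{\kappa e}w^{-n}=\kappa^nw^{-n}$ for $n\ge1$.
\item[(4)] For $\beta$ in a bounded subset of $\Acal$ and small $\epsilon$,
\begin{equation}\label{eq:H}
G_{\epsilon\beta}=\epsilon H_\beta+\epsilon^2\Rcal(\epsilon,\beta),\qquad
[H_\beta g]_n=\sum_{k\ge1}k[g]_k[\beta]_{n+k-1}.
\end{equation}
Here $\|H_\beta\|\le C\|\beta\|$, and $\Rcal(\epsilon,\beta)\in\mathcal L(\Acal)$ is bounded and Lipschitz in $\beta$, uniformly in $\epsilon$.
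\end{enumerate}
\end{lem}

\begin{proof}
(1) The Faber transform
\[
(\mathcal Fg)(z)=\frac1{2\pi\ii}\oint_{|s|=R}\frac{g(1/s)\psi_b'(s)}{\psi_b(s)-z}\,ds
\]
is holomorphic near $\overline{D_b}$. For $z=\psi_b(w)$ one has $\psi_b'(s)/(\psi_b(s)-z)=(s-w)^{-1}+\p_sq_b/q_b$, and Cauchy's formula gives the claim.

(2) We have $\p_sq_b/q_b=s^{-2}b(w)+\Ocal(s^{-3})$ as $s\to\infty$, so $G_be=b$. The coefficient of $w^{-1}$ in $\p_sq_b/q_b$ is $\sum_nn[b]_ns^{-n-1}$, so $[G_bg]_1=\langle b,g\rangle$. Thus $[(I-G_b^2)e]_1=1-\langle b,b\rangle$, which equals $|D_b|/\pi$ by the area theorem.

(3) Here $q_b=1-\kappa/(sw)$ and $\p_sq_b/q_b=\sum_{n\ge1}\kappa^ns^{-n-1}w^{-n}$.

(4) Insert the identity
\[
\frac{\p_sq_{\epsilon\beta}}{q_{\epsilon\beta}}=\epsilon\,\p_sq_\beta+\epsilon^2\,\frac{(1-q_\beta)\,\p_sq_\beta}{q_{\epsilon\beta}}
\]
into \eqref{eq:G}, and use \eqref{eq:q} to evaluate the first term.
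\end{proof}

\subsection{The transmission conditions}

Let $h$ be holomorphic near $\overline{D_b}$, with $h(\bar z)=\overline{h(z)}$. On $|w|=1$ we write
\[
h(\psi_b(w))=h^0+h^+(1/w)+h^-(w),
\]
where $h^0\in\RR$ and $h^\pm$ are series in negative powers of their argument. We assume that $h^+\in\Acal$.

\begin{lem}\label{lem:trans}
Suppose that $g\in\Acal$ satisfies
\begin{equation}\label{eq:trans}
(I-\tau G_b)g=-\tau(I-G_b^2)h^+.
\end{equation}
Put $\Phi=h+g\circ\psi_b^{-1}$ outside $D_b$. Then there is a function $\Phi_0$, holomorphic near $\overline{D_b}$, such that
\begin{equation}\label{eq:match}
\Re\Phi_0=\Re\Phi,\qquad \sigma\Im\Phi_0=\Im\Phi\qquad\text{on }\p D_b.
\end{equation}
Consequently $\Re\Phi$, extended by $\Re\Phi_0$, satisfies the transmission conditions for the permittivity $\sigma$. The function $\Im\Phi$, extended by $\sigma\Im\Phi_0$, is its stream function and satisfies the transmission conditions for $1/\sigma$.
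\end{lem}

\begin{proof}
The boundary values of $h-\mathcal Fh^+$ are $h^0+h^--G_bh^+$. They extend to a bounded holomorphic function outside $D_b$, so they are constant by Liouville's theorem. Hence $h^-=G_bh^+$.

Write $\equiv$ for equality on $|w|=1$ up to a function of $z=\psi_b(w)$ that is holomorphic near $\overline{D_b}$. By Lemma \ref{lem:G}(1), $\overline{k(w)}=k(1/w)\equiv-G_bk$ for every $k\in\Acal$. Therefore
\[
\Phi+\tau\overline\Phi\equiv g+\tau\big(h^+-G_b^2h^+-G_bg\big)=0.
\]
So $\Phi+\tau\overline\Phi=(1+\tau)\Phi_0$ on $\p D_b$ with $\Phi_0$ holomorphic. The real and imaginary parts give \eqref{eq:match}, because $\sigma=(1+\tau)/(1-\tau)$. The remaining statements follow from the Cauchy--Riemann equations.
\end{proof}

\begin{lem}\label{lem:lines}
Let $b\in\Ucal$. Suppose that $e=g_1+\dots+g_N$, where $g_j\in\Acal$, $G_bg_j=\kappa_jg_j$ and $-1<\kappa_j<1$. Then the polarization tensor of $D_b$ is given by \eqref{eq:line} with
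\[
\lambda_j=\frac{\kappa_j}2,\qquad m_j=\frac{(1-\kappa_j^2)[g_j]_1}{\sum_k(1-\kappa_k^2)[g_k]_1}.
\]
\end{lem}

\begin{proof}
Take $h(z)=z$, so that $h^+=e$. Equation \eqref{eq:trans} is solved by
\[
g=-\tau\sum_j\frac{1-\kappa_j^2}{1-\tau\kappa_j}\,g_j,
\]
and $\Phi=z+[g]_1/z+\Ocal(z^{-2})$. Comparing $\Re\Phi$ with \eqref{eq:pde}, we find $M_{21}=0$ and
\[
M_{11}(\lambda)=-2\pi[g]_1=\pi\sum_j\frac{(1-\kappa_j^2)[g_j]_1}{\lambda-\kappa_j/2}.
\]
Replacing $\sigma$ by $1/\sigma$ changes the sign of $\lambda$. So $\Im\Phi$ gives $M_{12}=0$ and $M_{22}(-\lambda)=2\pi[g]_1$. Finally, $|D_b|=\pi\sum_j(1-\kappa_j^2)[g_j]_1$ by Lemma \ref{lem:G}(2).
\end{proof}

\section{Resonance design for a single convex particle}\label{sec:convex}

By Lemma \ref{lem:lines}, we have to place $e$ in an $N$-dimensional invariant subspace of $G_b$ with prescribed spectral data. We do this first for $H_\beta$ and then for $G_b$.

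\subsection{The inverse problem for the Hankel operator}

Call $d=(t_j,m_j)_{j=1}^N$ \emph{admissible} if it satisfies the hypotheses of Theorem \ref{thm:convex}. For such $d$ put
\[
\Lambda=\diag(t_1,\dots,t_N),\qquad v=(\sqrt{m_1},\dots,\sqrt{m_N})^\top,
\]
so that $|v|=1$. Let $\Xcal$ be the compact convex set of real symmetric $N\times N$ matrices $X$ with $0\le X\le I$. For $X\in\Xcal$ define
\[
T=(\Lambda X\Lambda)^{1/2}\Lambda^{-1},\qquad \Theta_d(X)=\tfrac12\big(I-vv^\top+T^\top XT\big).
\]
Then
\begin{equation}\label{eq:T}
T^\top T=X,\qquad T\Lambda=\Lambda T^\top.
\end{equation}
Since $0\le T^\top XT\le X\le I$, the map $\Theta_d$ takes $\Xcal$ into itself. It is jointly continuous in $(d,X)$. By Brouwer's theorem it has a fixed point.

\begin{lem}\label{lem:model}
Let $\Theta_d(X)=X$. Then $Tv=0$, and the spectral radius $\rho$ of $T$ is less than $1$. Suppose that $R\rho<1$, and define $V:\RR^N\to\Acal$, $V^*:\Acal\to\RR^N$ and $\beta\in\Acal$ by
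\[
[Vx]_n=v\cdot T^{n-1}x,\qquad V^*g=\sum_{n\ge1}n[g]_n(T^\top)^{n-1}v,\qquad \beta=V\Lambda v.
\]
Then $\langle Vx,g\rangle=x\cdot V^*g$, and
\begin{equation}\label{eq:model}
V^*V=I,\qquad Vv=e,\qquad H_\beta=V\Lambda V^*.
\end{equation}
\end{lem}

\begin{proof}
From $2X=I-vv^\top+T^\top XT\le I-vv^\top+X$ we get $X\le I-vv^\top$. Hence $|Tv|^2=v\cdot Xv=0$. By \eqref{eq:T}, the fixed point equation says that
\begin{equation}\label{eq:hyper}
|x|^2-2|Tx|^2+|T^2x|^2=|v\cdot x|^2,\qquad x\in\CC^N.
\end{equation}

We have $\|T\|\le1$. Suppose that $Tx=\alpha x$ with $|\alpha|=1$. Then $v\cdot x=0$ by \eqref{eq:hyper}. Since $T$ is a contraction, also $T^\top x=\bar\alpha x$, and so $T\Lambda x=\bar\alpha\Lambda x$. Repeating the argument gives $v\cdot\Lambda^nx=0$ for all $n\ge0$. The $t_j$ are distinct and no entry of $v$ vanishes, so $x=0$. Thus $\rho<1$.

The formula for $\langle Vx,g\rangle$ is immediate. Put $a_n=|T^nx|^2$, which decays geometrically. By \eqref{eq:hyper},
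\[
\langle Vx,Vx\rangle=\sum_{n\ge1}n(a_{n-1}-2a_n+a_{n+1})=a_0,
\]
so $V^*V=I$. Next, $Vv=e$ because $|v|=1$ and $Tv=0$. Finally, \eqref{eq:T} gives
\[
[\beta]_{n+k-1}=v\cdot T^{n-1}\Lambda(T^\top)^{k-1}v.
\]
Inserting this into \eqref{eq:H} yields $H_\beta=V\Lambda V^*$.
\end{proof}

The linearization of the exact problem will involve
\begin{equation}\label{eq:phi}
g_*=V\Lambda^{-1}v,\qquad \phi(w)=\sum_{k\ge1}k[g_*]_kw^{k-1}=v\cdot(I-wT)^{-2}\Lambda^{-1}v.
\end{equation}
The function $\phi$ is holomorphic near the closed unit disk.

\begin{lem}\label{lem:inner}
We have $|\phi(w)|\ge|\Lambda^{-1}v|>0$ for $|w|=1$.
\end{lem}

\begin{proof}
Put $y=\Lambda^{-1}v$. For $n\ge0$,
\[
\frac1\pi\int_{|w|<1}\bar w^n|\phi|^2\,dA=\sum_{k\ge1}k[g_*]_k[g_*]_{k+n}=\langle Vy,VT^ny\rangle=y\cdot T^ny.
\]
By \eqref{eq:T}, $(T^\top)^ny=\Lambda^{-1}T^nv=0$ for $n\ge1$. Hence $|\phi|^2-|y|^2$ is orthogonal to all harmonic polynomials on the disk; that is, $\phi/|y|$ is a Bergman inner function. The claim is now Hedenmalm's inequality \cite{Hed}. We recall the biharmonic argument of \cite{DKSS}.

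Solve $\Delta U=|\phi|^2-|y|^2$ in the disk with $U=0$ on the circle. The orthogonality and Green's formula give $\p_\nu U=0$ on the circle. Moreover $\Delta^2U=4|\phi'|^2\ge0$. The Green function of $\Delta^2$ on the disk with these boundary conditions is positive, so $U\ge0$. Therefore $\Delta U=\p_\nu^2U\ge0$ on the circle.
\end{proof}

\subsection{Persistence of the invariant subspace}

Fix admissible data $d^0$. In the affine space $\{\sum_jm_j=1\}$ choose a closed ball $\Bcal$, with centre $d^0$ and radius $r_0>0$, which consists of admissible data. We do not know whether the fixed point of $\Theta_d$ is unique, so we work on the compact set
\[
Z=\{(d,X)\in\Bcal\times\Xcal:\Theta_d(X)=X\}.
\]
The matrix $T$ and its spectral radius are continuous on $Z$. By Lemma \ref{lem:model}, compactness and the resolvent formula, there is $\rho_1<1$ with $\|T^n\|\le C\rho_1^n$ on $Z$.

We now fix $R>1$ so close to $1$ that $R\rho_1<1$ and, at every point of $Z$, $\phi$ has no zero on $|w|=1/R$. This is possible by Lemma \ref{lem:inner} and compactness. By Wiener's lemma $1/\phi\in\Wcal$. The objects $V$, $V^*$, $\beta$, $\phi$ and $1/\phi$ are then norm-continuous on $Z$, and hence uniformly bounded.

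By \eqref{eq:H} and \eqref{eq:phi}, $H_\delta g_*=\Pi(\phi\delta)$ for $\delta\in\Acal$. Define $J\in\mathcal L(\Acal)$ by $Jg=\Pi(g/\phi)$. Both $\phi$ and $(I-\Pi)(g/\phi)$ contain only nonnegative powers of $w$, so $\Pi$ annihilates their product. Consequently
\begin{equation}\label{eq:J}
H_{Jg}\,g_*=g,\qquad g\in\Acal.
\end{equation}

\begin{lem}\label{lem:persist}
There is $C>0$ with the following property. For every small $\epsilon>0$ there are continuous maps
\[
\delta:Z\to\Acal,\qquad W:Z\to\mathcal L(\RR^N,\Acal),\qquad \Lambda':Z\to\RR^{N\times N}
\]
such that $\|\delta\|+\|W\|+\|\Lambda'-\Lambda\|\le C\epsilon$ and, with $b=\epsilon(\beta+\delta)$,
\begin{equation}\label{eq:inv}
Wv=0,\qquad V^*W=0,\qquad G_b(V+W)=\epsilon(V+W)\Lambda'.
\end{equation}
\end{lem}

\begin{proof}
Let $P=I-VV^*$. This is a projection with $PV=0$ and $V^*P=0$. For $Y\in\mathcal L(\RR^N,\Acal)$ define
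\[
\delta=-J(Y\Lambda^{-1}v),\qquad W=P(H_\delta V+Y)\Lambda^{-1}.
\]
Both are bounded linear functions of $Y$. Clearly $V^*W=0$. By \eqref{eq:J},
\[
Wv=P(H_\delta g_*+Y\Lambda^{-1}v)=0.
\]

Write $\Rcal=\Rcal(\epsilon,\beta+\delta)$ and $S=H_\delta+\epsilon\Rcal$, so that $G_b=\epsilon(H_\beta+S)$. By \eqref{eq:model}, $H_\beta(V+W)=V\Lambda$. Put
\[
\Lambda'=\Lambda+V^*S(V+W).
\]
With this choice the two sides of the last equation in \eqref{eq:inv} have the same image under $V^*$. They have the same image under $P$ if and only if
\[
PS(V+W)=W\Lambda+WV^*S(V+W).
\]
Since $W\Lambda=PH_\delta V+PY$ and $PW=W$, this holds as soon as
\begin{equation}\label{eq:fix}
Y=H_\delta W+\epsilon\Rcal\,(V+W)-WV^*S(V+W).
\end{equation}

Let $0<r\le1$. By Lemma \ref{lem:G}(4), on the ball $\|Y\|\le r$ the right side of \eqref{eq:fix} has norm at most $C_1(r^2+\epsilon)$ and Lipschitz constant at most $C_1(r+\epsilon)$, with $C_1$ independent of the point of $Z$. For small $\epsilon$ it is therefore a contraction of the ball of radius $2C_1\epsilon$. The contraction depends continuously on the point of $Z$, and so does its fixed point. The bounds follow from $\|Y\|\le2C_1\epsilon$.
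\end{proof}

The domains just obtained have finitely many lines, but their spectral data are slightly displaced. A second use of Brouwer's theorem removes the displacement.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $d^0=(t_j^0,m_j^0)_{j=1}^N$ be the given data. After renaming $\epsilon$, it suffices to realize $(\epsilon t_j^0/2,m_j^0)_{j=1}^N$ for every small $\epsilon$.

Take $(d,X)\in Z$ and apply Lemma \ref{lem:persist}. For small $\epsilon$, uniformly on $Z$, we have $b\in\Ucal$ and $\p D_b$ has positive curvature. The real matrix $\Lambda'$ has simple real eigenvalues $t_j'=t_j+\Ocal(\epsilon)$. Its spectral projections $E_j$ differ by $\Ocal(\epsilon)$ from the coordinate projections. All of these are continuous on $Z$.

Put $g_j=(V+W)E_jv$. By \eqref{eq:model} and \eqref{eq:inv},
\[
\sum_jg_j=e,\qquad G_bg_j=\epsilon t_j'g_j,\qquad [g_j]_1=\langle Vv,g_j\rangle=v\cdot E_jv=m_j+\Ocal(\epsilon).
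\]
By Lemma \ref{lem:lines}, $D_b$ has a line spectrum $(\epsilon t_j'/2,m_j')_{j=1}^N$. The data $d'=(t_j',m_j')_{j=1}^N$ are continuous on $Z$, and $|d'-d|\le C\epsilon\le r_0$ for small $\epsilon$.

By Tietze's theorem and a radial retraction, $d'-d$ extends from $Z$ to a continuous map $\gamma$ from $\Bcal\times\Xcal$ to the ball $\Bcal-d^0$. The continuous map
\[
(d,X)\longmapsto\big(d^0-\gamma(d,X),\ \Theta_d(X)\big)
\]
takes the compact convex set $\Bcal\times\Xcal$ into itself, so it has a fixed point. The second component shows that this point lies in $Z$. The first then reads $d=d^0-(d'-d)$, that is, $d'=d^0$. The corresponding domain $D_b$ has all the required properties.
\end{proof}

\begin{rem}
For $(t_1,t_2)=(1,-1)$ and $m_1=m_2$, the fixed point of $\Theta_d$ is $X=\frac12(I-vv^\top)$, and $\beta=w^{-2}/\sqrt2$. Thus the isotropic particle of Remark \ref{rem:two} is, to first order, a disk with a three-lobed perturbation.
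\end{rem}

\section{Resonance design for clusters and periodic arrays}\label{sec:array}

In this section $R=2$ and $\kappa_j=2\lambda_j$. We start from $N$ distant ellipses, one for each line, and correct their shapes so that their interaction creates no further line.

Let $L=1/\eta$ be large. For $b_j\in\Ucal$ and $r_j>0$ put
\[
z_j=jL/N,\qquad \Psi_j=z_j+r_j\psi_{b_j},\qquad D_j=z_j+r_jD_{b_j},\qquad j=1,\dots,N,
\]
and repeat these inclusions along the lattice $L(\ZZ+\ii\ZZ)$. For bounded $r_j$ and large $L$ their closures are disjoint. Let $\zeta$ be the Weierstrass zeta function of $\ZZ+\ii\ZZ$. It satisfies $\zeta(\bar z)=\overline{\zeta(z)}$, and $\zeta(z+\omega)=\zeta(z)+\pi\bar\omega$ for $\omega\in\ZZ+\ii\ZZ$. For $g=(g_1,\dots,g_N)\in\Acal^N$ define, outside the inclusions,
\begin{equation}\label{eq:Phi}
\Phi(z)=z+\sum_{k=1}^N\frac{\eta r_k}{2\pi\ii}\oint_{|s|=1}g_k(s)\,\zeta\big(\eta(z-\Psi_k(s))\big)\Psi_k'(s)\,ds.
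\end{equation}
With $\ell(g)=\pi\sum_kr_k^2[g_k]_1$, we have
\begin{equation}\label{eq:period}
\Phi(z+\omega)=\Phi(z)+\omega+\eta^2\ell(g)\,\bar\omega,\qquad \omega\in L(\ZZ+\ii\ZZ).
\end{equation}

The functions $\zeta_{jk}(y)=\zeta(y+(j-k)/N)-\delta_{jk}/y$ are holomorphic near $y=0$. Put $\xi=(z-z_j)/r_j$. By Cauchy's formula, near $D_j$ we have $\Phi=z_j+r_j(h_j+g_j\circ\psi_{b_j}^{-1})(\xi)$, where
\[
h_j(\xi)=\xi+\frac{\eta}{r_j}\sum_{k=1}^N\frac{r_k^2}{2\pi\ii}\oint_{|s|=1}g_k(s)\,\zeta_{jk}\big(\eta(r_j\xi-r_k\psi_{b_k}(s))\big)\psi_{b_k}'(s)\,ds.
\]
For small $|\eta|$, the function $h_j$ is holomorphic in $|\xi|<5$ and real on the real axis. This disk contains the image of $1\le|w|\le3$ under $\psi_{b_j}$. Computing the Laurent coefficients of $h_j\circ\psi_{b_j}$ on $|w|=3$, and using $3>R$, we obtain
\[
h_j^+=e+(\mathcal Cg)_j.
\]
Here $\mathcal C\in\mathcal L(\Acal^N)$ is real-analytic in $\eta$, $b_1,\dots,b_N$, $r_1,\dots,r_N$ for $\eta$ near $0$, and vanishes at $\eta=0$. Define
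\[
\mathbb G=\diag(G_{b_k})-\diag(I-G_{b_k}^2)\,\mathcal C,\qquad \mathbf s=\big((I-G_{b_k}^2)e\big)_{k=1}^N.
\]
By Lemma \ref{lem:trans} and \eqref{eq:period}, the transmission conditions hold on all inclusions if
\begin{equation}\label{eq:sys}
(I-\tau\mathbb G)g=-\tau\mathbf s.
\end{equation}
By Lemma \ref{lem:G}(2), $\ell(\mathbf s)=\sum_k|D_k|$.

\begin{lem}\label{lem:ift}
Assume \eqref{eq:nonres}. For every small $\eta$ there are $b_j\in\Ucal$, $r_j>0$ and $\mathbf v_j\in\Acal^N$ such that
\begin{equation}\label{eq:ift}
\mathbb G\mathbf v_j=\kappa_j\mathbf v_j,\qquad \sum_{k=1}^N\mathbf v_k=\mathbf s,\qquad \ell(\mathbf v_j)=m_j\qquad(j=1,\dots,N).
\end{equation}
As $\eta\to0$, $b_j$ tends to $\kappa_je$ and $r_j$ has a positive limit. The threshold for $\eta$ and the convergence are locally uniform in $(\kappa_j,m_j)_{j=1}^N$.
\end{lem}

\begin{proof}
Write $\mathbf v_j=(v_{jk})_{k=1}^N$. At $\eta=0$, system \eqref{eq:ift} is solved by
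\[
b_j=\kappa_je,\qquad v_{jk}=\delta_{jk}(1-\kappa_j^2)e,\qquad \pi r_j^2(1-\kappa_j^2)=m_j.
\]
We show that the derivative with respect to the unknowns is an isomorphism at this point. The implicit function theorem, with $\eta$, $\kappa_j$ and $m_j$ as parameters, then proves the lemma.

Put $G_k=G_{\kappa_ke}$. Since $G_be=b$, the derivatives of $G_be$ and $G_b^2e$ at $b=\kappa_ke$ in the direction $\dot b$ are $\dot b$ and $(G_k+\kappa_k)\dot b$. The linearized system, with arbitrary right sides $y_{jk},y_k\in\Acal$ and $c_j\in\RR$, is therefore
\begin{align}
(G_k-\kappa_j)\dot v_{jk}&=y_{jk}\qquad(j\ne k),\label{eq:l1}\\
(G_k-\kappa_k)\dot v_{kk}+(1-\kappa_k^2)\dot b_k&=y_{kk},\label{eq:l2}\\
\textstyle\sum_j\dot v_{jk}+(G_k+\kappa_k)\dot b_k&=y_k,\label{eq:l3}\\
2\pi r_j(1-\kappa_j^2)\dot r_j+\ell(\dot{\mathbf v}_j)&=c_j.\label{eq:l4}
\end{align}
By Lemma \ref{lem:G}(3), $G_k$ is diagonal with entries $\kappa_k^n$, which tend to $0$. By \eqref{eq:nonres}, $G_k-\kappa_j$ is invertible for $j\ne k$, so \eqref{eq:l1} determines these $\dot v_{jk}$. Solving \eqref{eq:l3} for $\dot v_{kk}$ and substituting in \eqref{eq:l2} gives
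\[
(I-G_k^2)\dot b_k=y_{kk}-(G_k-\kappa_k)\Big(y_k-\sum_{j\ne k}\dot v_{jk}\Big).
\]
Since $\|G_k\|=|\kappa_k|<1$, this determines $\dot b_k$, and hence $\dot v_{kk}$. Finally \eqref{eq:l4} determines $\dot r_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:array}]
We first prove (2). Apply Lemma \ref{lem:ift} with $\eta=\sqrt f$. For small $f$ the inclusions have disjoint closures and real-analytic boundaries of positive curvature. Their total area in a cell is $\ell(\mathbf s)=\sum_jm_j=1$, so the volume fraction is $L^{-2}=f$.

Equation \eqref{eq:sys} is solved by $g=-\tau\sum_j(1-\tau\kappa_j)^{-1}\mathbf v_j$, and
\[
\ell(g)=-\sum_j\frac{m_j\tau}{1-\tau\kappa_j}=-F(\lambda).
\]
By \eqref{eq:period}, the potential $\Re\Phi$ has mean gradient $(1-fF(\lambda),0)$. Its stream function $\Im\Phi$ has mean gradient $(0,1+fF(\lambda))$, so the mean flux is $(1+fF(\lambda),0)$. This gives the first column of \eqref{eq:eff}.

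By Lemma \ref{lem:trans}, $\Im\Phi$ is a potential for the permittivity $1/\sigma$, with stream function $-\Re\Phi$. Its mean flux is thus $(0,1-fF(\lambda))$. Replacing $\sigma$ by $1/\sigma$, and so $\lambda$ by $-\lambda$, gives the second column.

For (1), keep only $D_1,\dots,D_N$ and replace $\zeta(z)$ by $1/z$ in \eqref{eq:Phi}. The functions $\zeta_{jk}$ are still holomorphic near $0$, so \eqref{eq:sys} and Lemma \ref{lem:ift} are unchanged. The total area is again $1$, and now
\[
\Phi(z)=z+\frac{\ell(g)}{\pi z}+\Ocal(z^{-2}).
\]
As in Lemma \ref{lem:lines}, it follows that $M(\lambda)=\diag(2F(\lambda),-2F(-\lambda))$, which is \eqref{eq:line}.
\end{proof}

\end{document}
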